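# Exact Limits on Collective Vibrational Polariton Chemistry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact quantum simulations show that an optical cavity can change the thermal reaction rate of one molecule in a sharply resonant manner. We treat the same model analytically for any number $N$ of molecules, allowing arbitrary anharmonicity, solvent friction, cavity loss and collective coupling. We prove that the cavity changes the product population at time $t$ by at most $(4gt)^2$ times the largest population reached by then outside the cavity. Here $g$ is an explicit single-molecule coupling, and $\hbar/k_BT\le t\le1/4g$. The bound is non-perturbative and contains no Arrhenius factor. At fixed Rabi splitting it decreases as $1/N$. We also obtain the exact leading term, with an error that is uniform in $N$. It is an average of the single-molecule rate profile over the field spectrum of the filled cavity. To this order, an ensemble can redistribute the single-molecule resonance but cannot amplify it.

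## I. Introduction

Several experiments report that vibrational strong coupling changes ground-state reaction rates in the dark [1], although not all such changes have been reproduced [2]. Lindoy, Mandal and Reichman [3] showed that exact quantum dynamics of one molecule in a lossy cavity gives sharp resonances resembling the reported ones. Golden-rule theories [4] and further simulations [5,6] have since clarified the mechanism. The experiments, however, involve roughly $10^{10}$ molecules per mode. Ref. [3] suggested that collective coupling would enlarge the effect, and left the question open.

Later evidence points the other way. Equilibrium arguments [7] and classical turnover theory [8] find that the single-molecule coupling controls the rate. The closest quantum study [9] combined exact simulations for $N\le4$ with a mean-field treatment of $N\to\infty$, and found no equilibrium rate change in that limit. Expansions in $1/N$ exist for polariton dynamics [10], as do proofs of mean-field behavior for open Dicke models [11]. Rigorous bounds on rate modulation have been derived within the golden rule, for a given pair of Hamiltonians [12].

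A $1/N$ law is therefore expected, but these results do not establish one for an activated quantum rate at finite $N$. A rate can be smaller than molecular frequencies by a factor of $10^{-15}$. An absolute error of $10^{-10}$ in the dynamics then says nothing about it. What is needed is a *relative* bound that does not deteriorate exponentially with barrier height or with time.

In this work we prove such a bound, to our knowledge for the first time. We then find the exact coefficient of $1/N$, which is the first term beyond the mean-field result of Ref. [9] and extends the resonance profile of Ref. [3] to ensembles. All results are analytical.

## II. Results

**Theoretical Model.** We set $\hbar=1$ and $\beta=1/k_BT$, and use mass-weighted coordinates. The Pauli–Fierz Hamiltonian is

$$H=\sum_{j=1}^N H_j+\sum_k\Big[\frac{p_k^2}{2}+\frac12\Big(\omega_kq_k+\sum_j\lambda_{jk}\mu_j\Big)^2\Big]+H_{\rm loss},\tag{1}$$

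$$H_{\rm loss}=\sum_{k,l}\Big[\frac{\tilde p_{kl}^2}{2}+\frac{\tilde\omega_{kl}^2}{2}\Big(\mathcal Q_{kl}+\frac{\mathcal C_{kl}q_k}{\tilde\omega_{kl}^2}\Big)^2\Big].$$

Here $H_j=-\frac12\nabla_j^2+U_j(x_j)$ describes molecule $j$ together with its spectator modes and its own solvent. The potentials $U_j$ are continuous and grow at least quadratically. The dipoles $\mu_j(x_j)$ are Lipschitz functions. Baths have finitely many modes, but the constants in our two theorems do not depend on how many, so both theorems pass to the continuum limit. The model of Ref. [3] has $N=1$, one cavity mode with $\lambda=\sqrt{2\omega_c}\,\eta_c$, and $\mu$ equal to the reaction coordinate $R$ or a spectator coordinate $Q$.

We follow molecule 1 and write $\mu=\mu_1$, $\lambda^2=\sum_k\lambda_{1k}^2$ and $e_k=\lambda_{1k}/\lambda$. Let $H_r$ be Eq. (1) with molecule 1 deleted. Then

$$H=H_0+V,\qquad H_0=H_1+H_r,\qquad V=\lambda\mu E+\tfrac12\lambda^2\mu^2,\tag{2}$$

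where $E=\sum_ke_k(\omega_kq_k+\sum_{j\ge2}\lambda_{jk}\mu_j)$ is the field acting on molecule 1. Its size is measured by

$$\bar\omega^2=\sum_ke_k^2\omega_k^2+\sum_{j\ge2}\Big(\sum_ke_k\lambda_{jk}\Big)^2\sup|\nabla\mu_j|^2,\qquad \sigma^2=\frac{\bar\omega}{2}\coth\frac{\beta\bar\omega}{2}.\tag{3}$$

For one mode and identical molecules with $|\nabla\mu_j|\le1$, we have $\bar\omega^2\le\omega_c^2+\Omega^2$, where $\Omega=\sqrt N\lambda$. For harmonic molecules with $\mu=R$, $\Omega$ is the resonant Rabi splitting.

The other molecules may differ from one another and may interact among themselves. They may also be confined to their reactant wells. We require only that molecule 1 interact with them through the cavity alone.

We assume $|\mu|\le m$ for molecule 1 and define its coupling

$$g=\lambda m\sigma .$$

Unbounded dipoles such as $\mu=R$ are treated in Supplementary Note 4, at the cost of a logarithmic factor in the bound.

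**Chemical Kinetics with and without the Cavity.** Let $h(x_1)$ be the indicator of the product region and $\bar h=1-h$. We start from the thermal reactant state of the full system, as in standard quantum rate theory [13]. The product population is

$$P(t)=\frac{{\rm Tr}\big[e^{-\beta H/2}\,\bar h\,e^{-\beta H/2}\,e^{iHt}he^{-iHt}\big]}{{\rm Tr}\big[e^{-\beta H}\bar h\big]}.\tag{4}$$

The subscript 0 denotes the same quantity for $H_0$, that is, outside the cavity. We write $P_0^*(t)=\max_{0\le s\le t}P_0(s)$.

The rate is read from the slope after a transient time $\tau$:

$$\kappa=\frac{P(2\tau)-P(\tau)}{\tau}.\tag{5}$$

If first-order kinetics holds after $\tau$, as any rate calculation assumes, this is the forward rate constant up to the negligible depletion of reactant. The inequalities below do not use this assumption.

**A Bound for Any Number of Molecules.**

**Theorem 1.** *For every Hamiltonian of the form (1) with $|\mu|\le m$, and all $\beta\le t\le1/(4g)$,*

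$$|P(t)-P_0(t)|\le(4gt)^2\,P_0^*(t).\tag{6}$$

*Consequently, if $\beta\le\tau\le1/(8g)$ and $\kappa_0>0$,*

$$\Big|\frac{\kappa}{\kappa_0}-1\Big|\le160\,\xi\,(g\tau)^2,\qquad \xi=\frac{P_0^*(2\tau)}{2\tau\kappa_0}.\tag{7}$$

The factor $\xi$ belongs to the molecule outside the cavity. It is close to 1 once steady reaction outweighs the initial transient.

The barrier height, the friction and the cavity lifetime do not appear in Eq. (6). It therefore holds for tunneling, for energy diffusion and beyond the Kramers turnover. The other molecules enter only through $\bar\omega$. No smallness of $\Omega t$ is required.

As an example, take the double well of Ref. [3], with barrier $E_b=2250\ {\rm cm^{-1}}$ and barrier frequency $\omega_b=1000\ {\rm cm^{-1}}$. Its minima lie at $\pm R_0$, where $R_0=2\sqrt{E_b}/\omega_b$. Let the dipole equal $R$ and saturate at $|R|=2R_0$, where the potential is $9E_b$ above the minima. For $T=300$ K, $\omega_c=1200\ {\rm cm^{-1}}$ and $\Omega=100\ {\rm cm^{-1}}$, Eq. (3) gives

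$$(4gt)^2\le350\,(\Omega t)^2/N .$$

With $N=10^{10}$, the change in population at 10 ps is below $0.13\%$ of $P_0^*$, for every solvent and every cavity lifetime. For $\tau=5$ ps the relative change in rate is below $0.0032\,\xi$.

The order $(g\tau)^2$ cannot be improved. The proof needs only positive path-integral weights for molecule 1, so it also covers a spin-boson reaction with $\mu=\pm m$. Consider the symmetric Marcus limit [14], with reorganization energy $\Lambda$ and one slow cavity mode. Then $\sigma^2=1/\beta$, and the cavity adds $2\lambda^2m^2=2\beta g^2$ to $\Lambda$. Since $\kappa\propto\Lambda^{-1/2}e^{-\beta\Lambda/4}$,

$$\frac{\kappa}{\kappa_0}=\Big(1+\frac{2\beta g^2}{\Lambda}\Big)^{-1/2}e^{-\beta^2g^2/2}.$$

The flux correlation function decays as $e^{-\Lambda t^2/\beta}$, so $\tau^2\propto\beta/\Lambda$ when $\beta\Lambda\lesssim1$. The change is thus of order $(g\tau)^2$, and it becomes of order one when $g\tau\sim1$.

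**The Resonance in an Ensemble.** Define the field spectrum $S$ on $\omega\ge0$ through the thermal correlation function of $H_r$:

$$\tfrac12\langle E(t)E+EE(t)\rangle_r=\int dS(\omega)\,\frac\omega2\coth\frac{\beta\omega}{2}\,\cos\omega t .$$

We show in Methods that $S$ obeys the exact relations

$$\int dS=1,\qquad\int\omega^2\,dS\le\bar\omega^2.\tag{8}$$

Loss and collective coupling can move spectral weight, but they cannot create it.

Next, place molecule 1 *alone* in a lossless cavity of frequency $\omega$, and define its weak-coupling profile

$$K_t(\omega)=\lim_{\lambda\to0}\frac{P(t)-P_0(t)}{\lambda^2},\qquad k(\omega)=\frac{K_{2\tau}(\omega)-K_\tau(\omega)}{\tau}.$$

This function contains the anharmonicity, tunneling and solvent coupling exactly. It is the weak-coupling form of the frequency scans in Ref. [3].

**Theorem 2.** *The function $K_t$ exists, is continuous, and grows at most linearly in $\omega$. There are constants $C$ and $\lambda_*>0$, depending only on $\beta$, $t$, $m$ and an upper bound for $\bar\omega$, such that for every Hamiltonian of the form (1) with $|\mu|\le m$ and $\lambda\le\lambda_*$,*

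$$\Big|P(t)-P_0(t)-\lambda^2\!\int K_t(\omega)\,dS(\omega)\Big|\le C\lambda^3P_0(0).\tag{9}$$

Thus $\kappa-\kappa_0=\lambda^2\int k\,dS+O(\lambda^3)$, uniformly in $N$. Because $S$ is a probability measure, the leading term lies between $\lambda^2\inf k$ and $\lambda^2\sup k$. At a given single-molecule coupling, no ensemble and no choice of loss or mode structure can take this term outside the range already available to one molecule.

For identical molecules the spectrum has a closed form. Let $\chi(\omega)$ be the exact linear susceptibility of one molecule outside the cavity. Let $\zeta(\omega)$ be the complex friction that $H_{\rm loss}$ exerts on the cavity mode.

**Corollary.** *For $N$ identical, independent molecules coupled equally to one mode, at fixed $\Omega^2=N\lambda^2$,*

$$\lim_{N\to\infty}N(\kappa-\kappa_0)=\Omega^2\int_0^\infty\frac{2\,d\omega}{\pi\omega}\,k(\omega)\;{\rm Im}\frac{-1}{\varepsilon(\omega+i0)},\tag{10}$$

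$$\varepsilon(\omega)=1+\Omega^2\chi(\omega)-\frac{\omega_c^2}{\omega^2+i\omega\zeta(\omega)}.$$

The function $\varepsilon$ is the familiar linear response of molecular polaritons [15], and the Gaussian limit behind it is also known [16]. The new statement is that it gives the exact $1/N$ term of the rate for reactive, anharmonic molecules.

Equation (10) shows how the ensemble reshapes the resonance. Take $\chi=(\omega_0^2-\omega^2-i\Gamma_v\omega)^{-1}$, $\omega_c=\omega_0$ and $\zeta=\Gamma_c\ll\omega_0$. At the line center,

$$\frac{dS}{d\omega}\approx\frac{2/\pi}{\Gamma_c+\Omega^2/\Gamma_v}.$$

This is smaller than in the empty cavity by the factor $1+\Omega^2/(\Gamma_c\Gamma_v)$. Collective coupling moves field fluctuations away from the bare vibration and into the polaritons.

**Summary and Conclusion.** We have bounded the cavity modification of exact quantum kinetics for any number of molecules, and have determined its leading term. Within this model, a large ensemble at fixed Rabi splitting does not sustain the resonances of Ref. [3]. Their height falls as $1/N$, with the coefficient given by Eq. (10).

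The results have definite limits. They say nothing when $gt\gtrsim1$, which is the regime of the single-molecule simulations, and they require a finite mode sum $\lambda^2$. They do not apply to nonthermal initial states [9]. Direct intermolecular forces [17] are covered only if the interacting partners are included in $H_1$, which enlarges $m$. A sizable collective effect must therefore involve one of these ingredients, physics absent from Eq. (1), or kinetic memory that lasts beyond the window of Eq. (7). In the example above, that memory would have to extend well beyond 10 ps.

## III. Methods

**Field Fluctuations.** Translate each $q_k$ by $fe_k/\omega_k$, and translate the loss coordinates so that $H_{\rm loss}$ is unchanged. This shows that, for every real $f$,

$$H_r+fE+\tfrac12f^2\ \text{ is unitarily equivalent to }\ H_r.\tag{11}$$

Let $Z_r={\rm Tr}\,e^{-\beta H_r}$ and $\rho_r=e^{-\beta H_r}/Z_r$. The spectral representation gives, for $0\le{\rm Re}\,z\le\beta$,

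$$\mathcal G(z)={\rm Tr}\big[\rho_re^{zH_r}Ee^{-zH_r}E\big]=\int dS(\omega)\,\frac\omega2\,\frac{\cosh[\omega(\beta/2-z)]}{\sinh(\beta\omega/2)}.\tag{12}$$

By Eq. (11), ${\rm Tr}\,e^{-\beta(H_r+fE)}=Z_re^{\beta f^2/2}$. The first derivative at $f=0$ gives $\langle E\rangle_r=0$. The second gives $\int_0^\beta\mathcal G(z)\,dz=1$, which is $\int dS=1$. Also,

$$\int\omega^2dS=-2\mathcal G'(0)=\langle[E,[H_r,E]]\rangle_r=\langle|\nabla E|^2\rangle_r\le\bar\omega^2 .$$

This proves Eq. (8).

The function $x\coth x=1+\sum_{n\ge1}2x^2/(x^2+n^2\pi^2)$ is increasing and concave in $x^2$. Jensen's inequality applied to $\mathcal G(0)$ therefore gives

$$1/\beta\le\langle E^2\rangle_r\le\sigma^2.\tag{13}$$

This is an instance of the Falk–Bruch inequality [18].

**Representation of the Product Population.** We regard operators as vectors, with inner product $\langle X,X'\rangle={\rm Tr}\,X^\dagger X'$ and norm $\|X\|$. Let $L=[H,\cdot\,]=L_0+L_V$ and $Z_0={\rm Tr}\,e^{-\beta H_0}$, and define

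$$G=\frac{e^{-\beta H/2}}{\sqrt{Z_0}},\quad w={\rm Tr}\,G^2\bar h,\quad B=[G,h],\quad\Psi=G^{1/2}hG^{1/2},\quad Y(t)=(e^{iLt}-1)\Psi .$$

Expanding the norms gives $\|B\|^2=2wP(0)$ and $\|Y(t)\|^2=2w[P(t)-P(0)]$. Hence

$$2wP(t)=\|B\|^2+\|Y(t)\|^2.\tag{14}$$

With $A=L\Psi$, the vector $Y$ solves $\dot Y=iLY+iA$, $Y(0)=0$. In the energy basis one finds $B=-2\sinh(\beta L/4)\Psi$. The probability density $\varrho(u)=(\pi/\beta)\,{\rm sech}^2(2\pi u/\beta)$ has Fourier transform $(\beta\omega/4)/\sinh(\beta\omega/4)$, so

$$A=-\frac2\beta\int\varrho(u)\,e^{iLu}B\,du.\tag{15}$$

Its moments are $\int|u|\varrho\,du=\beta\ln2/2\pi<0.111\beta$ and $\int u^2\varrho\,du=\beta^2/48$.

Thus $P(t)$ is determined by $w$ and $B$. The kernel of $B$ contains only paths that cross the dividing surface. This is what makes a relative estimate possible.

Finally, let $G_r=\rho_r^{1/2}$, and let $\Pi$ be the orthogonal projector onto vectors $X_1\otimes G_r$, where $X_1$ acts on molecule 1. It commutes with $L_0$. The vectors $B_0$, $A_0$ and $Y_0(t)$ lie in its range. We write $b=\|B_0\|$.

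**Imaginary-Time Estimates.** For real, piecewise continuous $f(s)$, define

$$Z[f]={\rm Tr}\,\mathcal T\exp\Big[-\int_0^\beta\big(H_r+fE+\tfrac12f^2\big)ds\Big].$$

Then

$$\exp\Big(-\tfrac12\int_0^\beta f^2ds\Big)\le Z[f]/Z_r\le1.\tag{16}$$

For the upper bound, take $f$ piecewise constant. By Eq. (11), a factor of duration $s$ has Schatten $(\beta/s)$-norm $Z_r^{s/\beta}$. Hölder's inequality gives the claim, and general $f$ follows by approximation. This is the Gaussian domination argument of Ref. [19]. The lower bound is Jensen's inequality for the positive path measure of $H_r$, together with $\langle E\rangle_r=0$.

Let $W[f]$ be the same time-ordered exponential over $[0,\beta/2]$, divided by $\sqrt{Z_r}$. Then $\|W[f]\|^2$ equals $Z[f]/Z_r$ with $f$ extended by reflection. Likewise, $\langle G_r,W[f]\rangle$ equals $Z[f]/Z_r$ with $f$ extended by zero. For $|f|\le\lambda m$, put $a^2=\beta\lambda^2m^2/2$. Equation (16) gives

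$$1-\tfrac12a^2\le\langle G_r,W[f]\rangle\le1,\qquad\|W[f]-G_r\|^2\le a^2.\tag{17}$$

Apply the Feynman–Kac formula to the coordinates of molecule 1 only:

$$B(x,x')=[h(x')-h(x)]\,G_1(x,x')\;\mathbb E_{x\to x'}W[\lambda\mu(x(\cdot))].\tag{18}$$

Here $G_1$ is the kernel of the square root of the bare Gibbs state, and $\mathbb E$ is a probability average over bare paths. The vector $B_0$ is obtained by replacing $W$ with $G_r$. We use Eq. (17) for each path and integrate over $x$ and $x'$. For $w$ we use Eq. (16) on closed paths. The result is

$$\|B-B_0\|\le ab,\qquad\|\Pi(B-B_0)\|\le\tfrac12a^2b,\qquad e^{-a^2}\le w/w_0\le1.\tag{19}$$

**Real-Time Estimates.** On the range of $\Pi$,

$$L_V(X_1\otimes G_r)=\lambda\big(\mu X_1\otimes EG_r-X_1\mu\otimes G_rE\big)+\tfrac12\lambda^2[\mu^2,X_1]\otimes G_r.\tag{20}$$

The first term is orthogonal to that range because $\langle E\rangle_r=0$. By Eq. (13) its norm is at most $2g\|X_1\|$. The second term lies in the range, and $0\le\mu^2\le m^2$. The operator norms therefore satisfy

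$$\|\Pi L_V\Pi\|\le d=\tfrac12\lambda^2m^2,\qquad\|L_V\Pi\|=\|\Pi L_V\|\le\gamma=\sqrt{4g^2+d^2}.$$

Suppose that $\dot X=iLX+iF$ and $\dot X_0=iL_0X_0+iF_0$, with constant $F$ and $F_0$. Suppose also that $X_0(s)$ lies in the range of $\Pi$, with $\|X_0(s)\|\le M$. The difference $\Delta=X-X_0$ obeys

$$\dot\Delta=iL\Delta+iL_VX_0+i(F-F_0),$$

$$\Pi\dot\Delta=iL_0\Pi\Delta+i\Pi L_V(\Delta+X_0)+i\Pi(F-F_0).$$

These equations are understood in integrated form. This is legitimate because $V$ is infinitesimally bounded relative to $H_0$ and $L_V\Pi$ is bounded. Since $e^{iLt}$ and $e^{iL_0t}$ are unitary, for $t\ge0$,

$$\|\Delta(t)\|\le\|\Delta(0)\|+t\big(\gamma M+\|F-F_0\|\big),\tag{21}$$

$$\|\Pi\Delta(t)\|\le\|\Pi\Delta(0)\|+\gamma\int_0^t\|\Delta(s)\|\,ds+t\big(dM+\|\Pi(F-F_0)\|\big).\tag{22}$$

The same bounds hold backward in time. They involve no information about the dynamics of the other molecules.

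**Proof of Theorem 1.** From $\sigma^2\ge1/\beta$ and $\beta g\le gt\le1/4$ we obtain

$$a^2\le\tfrac12\beta^2g^2,\qquad d\le\tfrac12\beta g^2,\qquad\gamma\le2.01g.$$

First apply Eqs. (21) and (22) to $X(u)=e^{iLu}B$, with $F=F_0=0$ and $M=b$. Using Eq. (19),

$$\|\Delta(u)\|\le(a+\gamma|u|)\,b,\qquad\|\Pi\Delta(u)\|\le\big(\tfrac12a^2+\gamma a|u|+\tfrac12\gamma^2u^2+d|u|\big)b .$$

Averaging with Eq. (15) gives

$$\|A-A_0\|\le2(0.71+0.224)\,gb\le1.9\,gb,$$

$$\|\Pi(A-A_0)\|\le2(0.25+0.159+0.043+0.056)\,\beta g^2b\le1.1\,\beta g^2b .$$

Next apply the same bounds to $X=Y$, with $F=A$ and $M=y=\max_{s\le t}\|Y_0(s)\|$. Using $\beta\le t$,

$$\|Y-Y_0\|\le gt\,(2.01y+1.9b),\qquad\|\Pi(Y-Y_0)\|\le g^2t^2(2.53y+3.01b).$$

Because $Y_0$ lies in the range of $\Pi$,

$$\big|\|Y\|^2-\|Y_0\|^2\big|\le2y\|\Pi(Y-Y_0)\|+\|Y-Y_0\|^2 .$$

In the same way, Eq. (19) gives $\big|\|B\|^2-b^2\big|\le2a^2b^2\le g^2t^2b^2$. Adding these in Eq. (14),

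$$|2wP-2w_0P_0|\le g^2t^2(9.2y^2+13.7yb+4.7b^2)\le14.2\,g^2t^2(y^2+b^2).$$

The last step uses $13.7yb\le5y^2+9.4b^2$. By Eq. (14), $y^2+b^2=2w_0P_0^*(t)$. Dividing by $2w$ and using $a^2\le g^2t^2/2\le1/32$,

$$|P-P_0|\le\big[14.2\,e^{a^2}g^2t^2+e^{a^2}-1\big]P_0^*\le16g^2t^2P_0^* .$$

This is Eq. (6). Applying it at $\tau$ and $2\tau$ gives $|\kappa-\kappa_0|\le80g^2\tau P_0^*(2\tau)$, which is Eq. (7). ∎

## Supplementary Note 1: Higher Moments of the Field

We first show that, for real $\theta$,

$$\langle e^{\theta E}\rangle_r\le e^{\theta^2\sigma^2/2}.\tag{S1}$$

We use an exponential weight in the manner of Davies [20]. Let $\varphi(\beta)-\varphi(0)=\theta$ and $\mathcal U(s)=e^{\varphi(s)E}e^{-sH_r}e^{-\varphi(0)E}$. Then ${\rm Tr}\,\mathcal U(\beta)=Z_r\langle e^{\theta E}\rangle_r$.

The generator of $\mathcal U$ is $e^{\varphi E}H_re^{-\varphi E}-\dot\varphi E$. Its Hermitian part is at least $H_r-\dot\varphi E-\frac12\bar\omega^2\varphi^2$. Any Schatten norm of $e^X$ is at most that of $e^{(X+X^\dagger)/2}$ [21]. Hölder's inequality and Eq. (11) then give

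$$\langle e^{\theta E}\rangle_r\le\exp\Big[\tfrac12\int_0^\beta(\dot\varphi^2+\bar\omega^2\varphi^2)\,ds\Big].$$

The choice $\varphi=\theta\sinh[\bar\omega(s-\beta/2)]/[2\sinh(\beta\bar\omega/2)]$ yields Eq. (S1). The standard consequences are

$$\langle E^4\rangle_r\le16\sigma^4,\qquad\langle e^{E^2/4\sigma^2}\rangle_r\le\sqrt2.\tag{S2}$$

Now define $v_z=e^{-zH_r}Ee^{-(\beta/2-z)H_r}/\sqrt{Z_r}$ for $0\le{\rm Re}\,z\le\beta/2$. We claim that

$$\|v_z\|\le\sigma,\qquad\|Ev_z\|+\|v_zE\|\le C(\beta,\bar\omega).\tag{S3}$$

The first bound follows from $\langle v_z,v_{z'}\rangle=\mathcal G(\bar z+z')$. For the second, note that $v_z^\dagger=v_{\beta/2-\bar z}$, so it suffices to treat $Ev_z$. By the three-lines theorem, applied with the left factor $E$ truncated, we need only consider the two edges of the strip.

On the edge $z=\beta/2+iu$, the Cauchy–Schwarz inequality gives

$$\|Ev_z\|^2={\rm Tr}[G_rE(u)^2G_rE^2]\le\langle E^4\rangle_r .$$

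On the edge $z=iu$, put $n=\langle E^2\rangle_r$ and $\varsigma=E\rho_rE/n$. Then $\|Ev_z\|^2=n\,{\rm Tr}[\varsigma E(u)^2]$. The Gibbs variational principle, the Golden–Thompson inequality and Eq. (S2) give

$${\rm Tr}[\varsigma E(u)^2]\le4\sigma^2\big[D(\varsigma\|\rho_r)+\ln\sqrt2\big],$$

where $D$ is the relative entropy. The state $\varsigma'=G_rE^2G_r/n$ has the same nonzero eigenvalues as $\varsigma$. Therefore

$$D(\varsigma\|\rho_r)-D(\varsigma'\|\rho_r)=\frac{\beta}{2n}\langle[E,[H_r,E]]\rangle_r\le\tfrac12\beta^2\bar\omega^2 .$$

The relative entropy is at most the sandwiched Rényi divergence of order 2 [22], so

$$D(\varsigma'\|\rho_r)\le\ln\frac{{\rm Tr}[G_rE^2G_rE^2]}{n^2}\le\ln(16\beta^2\sigma^4).$$

This proves Eq. (S3).

## Supplementary Note 2: Proof of Theorem 2

Hold $H_r$ and $E$ fixed and regard $\lambda$ as a variable. All constants below depend only on $\beta$, $t$, $m$ and $\bar\omega$.

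For complex $f$, the modulus of a path weight equals the weight for ${\rm Re}\,f$ multiplied by $\exp[\frac12\int({\rm Im}f)^2]$. By Eqs. (16) and (18), $B$ and $w$ are therefore entire in $\lambda$, with

$$\|B\|\le b\,e^{\beta|\lambda|^2m^2/4},\qquad|w|\le w_0\,e^{\beta|\lambda|^2m^2/2}.$$

Cauchy's estimates give $B=B_0+\lambda B_1+\lambda^2B_2+O(\lambda^3b)$ with $\|B_i\|\le Cb$, and a similar expansion of $w/w_0$.

By Eqs. (14) and (15), $2wP(t)$ equals $C_B(0)$ plus the integral of $C_B(s)=\langle B,e^{iLs}B\rangle$ against a fixed, exponentially decaying weight. It is thus enough to expand $C_B(s)$ with a remainder $O(\lambda^3(1+|s|)^3b^2)$.

Call a vector *one-field* if it is a sum or integral of terms $X_1\otimes v_z$ whose norms $\|X_1\|$ total at most $Cb$. Equation (18) shows that $B_1$ is one-field. Equation (20) shows that $L_Ve^{iL_0u}B_0$ is $\lambda$ times a one-field vector plus $\lambda^2$ times a vector in the range of $\Pi$. Both classes are preserved by $e^{iL_0u}$. For $X$ in either class, with norm of order $b$, Eq. (S3) and Duhamel's formula give

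$$\|(e^{iLs}-e^{iL_0s})X\|\le C\lambda|s|\,b.\tag{S4}$$

Insert the expansion of $B$ into $C_B$, and treat the terms as follows.

- In the $B_0$–$B_0$ term, apply Duhamel's formula once from each side.
- In the $B_0$–$B_1$ terms, apply it once, on the side of $B_0$.
- Leave the $B_1$–$B_1$ and $B_0$–$B_2$ terms as they are.

Every remaining full propagator now carries a prefactor of order $\lambda^2$ and stands next to a vector covered by Eq. (S4). Replacing it by $e^{iL_0s}$ costs only the allowed remainder.

Each resulting term factorizes between molecule 1 and the rest. The first-order terms vanish because $\langle E\rangle_r=0$. At second order, the factor belonging to the rest is either 1 or $\mathcal G(z)$ with $0\le{\rm Re}\,z\le\beta$. The same is true for $w$. By Eq. (12) and $\int dS=1$, both kinds of factor are linear in $S$.

The coefficient of $\lambda^2$ in $P(t)$ is therefore $\int K_t\,dS$ for a function $K_t$ determined by molecule 1 alone. Choosing $S=\delta_\omega$ identifies it with the single-molecule profile. The kernel in Eq. (12) is continuous in $\omega$ and bounded by $1/\beta+\omega/2$, which gives continuity and linear growth. The remainder is $O(\lambda^3b^2/w_0)=O(\lambda^3P_0(0))$. ∎

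## Supplementary Note 3: Proof of the Corollary

Expand imaginary-time paths in a real orthonormal Fourier basis, with frequencies $\nu_n=2\pi n/\beta$. Let $\mathcal M=\lambda\sum_{j\ge2}\mu_j$. For $\nu_n>0$, put

$$c_n=\frac{\omega_c^2}{\nu_n^2+\nu_n\zeta(i\nu_n)},\qquad\chi_n=\Omega^2\chi(i\nu_n).$$

Integrating out the cavity and its loss bath removes the constant mode. It multiplies the product measure of the molecules by $\exp[-\frac12\sum_n\mathcal M_n^2/(1+c_n)]$. Given $\mathcal M$, the component $E_n$ is Gaussian with mean $\mathcal M_n/(1+c_n)$ and variance $c_n/(1+c_n)$.

Under the product measure, the nonconstant part of $\mathcal M$ is a normalized sum of independent, bounded, mean-zero paths. By the central limit theorem in $L^2[0,\beta]$, it converges to a Gaussian process with independent components of variance $\chi_n$. The weight above is bounded and continuous, and the fourth moments of $\mathcal M_n$ are uniformly bounded. Hence

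$$\langle\mathcal M_n^2\rangle_r\to\frac{\chi_n(1+c_n)}{1+c_n+\chi_n},\qquad\langle E_n^2\rangle_r\to1-\frac1{1+c_n+\chi_n}.$$

Equation (12) gives $\langle E_n^2\rangle_r=\int\omega^2(\omega^2+\nu_n^2)^{-1}dS$. By Eq. (8), the measures $S$ form a tight family. Any limit point satisfies

$$\int\frac{\nu\,dS(\omega)}{\omega^2+\nu^2}=\frac1{\nu\,\varepsilon(i\nu)}\qquad\text{at every }\nu=\nu_n>0 .$$

Both sides are analytic for ${\rm Re}\,\nu>0$ and bounded by $1/{\rm Re}\,\nu$. For the right side this holds because $\nu\chi(i\nu)$ and $\zeta(i\nu)$ have nonnegative real parts. Since $\sum_n1/\nu_n$ diverges, Blaschke's theorem shows that the two sides agree everywhere.

The limit is therefore unique, and Stieltjes inversion gives the measure in Eq. (10). The bounded second moments and the linear growth of $K_t$ imply that $\int K_t\,dS$ converges. Multiplying Eq. (9) by $N$ and using $N\lambda^3\to0$ completes the proof. ∎

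## Supplementary Note 4: Unbounded Dipoles

Let $\mu'$ be $\mu$ clipped to $[-m,m]$, and let primes refer to the clipped model, to which Theorem 1 applies. Define $\eta=\lambda\langle(\mu-\mu')^4\rangle_0^{1/4}$. Let $\sigma_1$ be given by Eq. (3) with $j=1$ included in the sum. Then

$$\big|\sqrt{P(t)}-\sqrt{P'(t)}\big|\le2e^{a^2/2}w_0^{-1/2}\,(t+\beta/2)\big(2\sigma_1\eta+\tfrac12\eta^2\big).\tag{S5}$$

To prove this, put $\delta=\lambda(\mu-\mu')$, so that

$$H-H'=\delta(E+\lambda\mu)-\tfrac12\delta^2=\delta(E+\lambda\mu')+\tfrac12\delta^2 .$$

Equation (S2) applies to the total field in each full system, with $\sigma_1$ in place of $\sigma$. Equation (16) gives ${\rm Tr}\,G^2\le1$ and ${\rm Tr}\,G^2\delta^4\le\eta^4$, and the same for $G'$. By the Cauchy–Schwarz inequality, $\|(H-H')G\|$ and $\|(H-H')G'\|$ are both at most $\epsilon=2\sigma_1\eta+\eta^2/2$.

Evaluate $G-G'$ between eigenstates of $H$ and $H'$. Since the logarithmic mean is at most the root mean square, $\|G-G'\|\le\beta\epsilon/2$. Duhamel's formula then gives

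$$\|e^{-iHt}G-e^{-iH't}G'\|\le(t+\beta/2)\,\epsilon .$$

Equation (S5) follows from $\sqrt P=\|he^{-iHt}G\bar h\|/\|G\bar h\|\le1$ and $\|G'\bar h\|^2\ge w_0e^{-a^2}$.

The quadratic growth of $U_1$ gives $\mu$ Gaussian or lighter tails. Taking $m^2$ of order $\ln[N/(w_0P_0)]$ therefore makes the clipping error negligible compared with $P_0/N$. For the dipoles $\mu=R$ and $\mu=Q$ of Ref. [3], the relative bound at fixed $\Omega$ is thus $O\big(N^{-1}\ln[N/(w_0P_0)]\big)$. The Arrhenius factor enters only through its logarithm.
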